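\documentclass{amsart}
\addtocontents{toc}{\setcounter{tocdepth}{1}}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\cP{\mathcal P}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\Kab{K^{\overline{ab}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\im}{im}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{corollary}[Proposition]{Corollary}
\newtheorem{theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}

\title[Groups of finite type: abelianization and finite generation]{Groups of finite type: abelianization, finite generation and strong completeness}
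\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radi conjectured that, in a group of finite type of depth $D$, the stabilizer of level $D-1$ has torsion abelianization. We prove the conjecture, with a sharp bound on the exponent.

We then show that every group of finite type, level-transitive or not, is topologically finitely generated if and only if it is strongly complete. The just-infinite groups of finite type are exactly those that are finitely generated and level-transitive.

Finally, we give a necessary and sufficient condition for finite generation that involves only the finite group of patterns. This answers a question of Grigorchuk and shows that the property is decidable. As an application, exactly two infinite groups of finite type of depth $2$ on the ternary tree are finitely generated.
\end{abstract}

\maketitle
\tableofcontents

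\section{Introduction}

This article compares three finiteness conditions on a profinite group. The group is \textit{topologically finitely generated} if a finite subset generates a dense subgroup. It is \textit{just-infinite} if it is infinite and its non-trivial closed normal subgroups are all open. It is \textit{strongly complete} if its subgroups of finite index are all open. By a theorem of Nikolov and Segal \cite{NS}, the first condition implies the third.

We study these conditions for the groups of finite type of Grigorchuk \cite{Gri05}. Such a group $G$ consists of the automorphisms of a $d$-regular rooted tree whose action on the $D$ levels below each vertex belongs to a prescribed finite group $\cP$. We always take $\cP$ minimal, so that it is the group induced by $G$ on the first $D$ levels. We write
$$K:=\St_G(D-1)\qquad\text{and}\qquad \Kab:=K/\overline{K'}.$$
The class contains the closures of all self-similar regular branch groups \cite{Sunic}.

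Grigorchuk asked under which conditions a group of finite type is topologically finitely generated \cite[Problem 7.3(i)]{Gri05}. Bondarenko and Samoilovych \cite[Theorem 3]{BS} proved that, for level-transitive $G$, a sufficient condition is
\begin{equation}\label{eq: BS}
\pi_n(\St_G(n-1))\leq \pi_n(K)'
\end{equation}
for some $n\geq D$, where $\pi_n$ is the restriction to the first $n$ levels. They also stated the converse, but its proof is reported to be incorrect in \cite[Section 5.3]{Radi}. For $D=1$, that is, for iterated wreath products, Burger and Mozes \cite{BM} answered the question with no transitivity assumption.

Radi \cite[Theorem 1]{Radi} proved that the three conditions above are equivalent when $G$ is level-transitive and $\Kab$ is torsion. He conjectured that $\Kab$ is torsion for every group of finite type \cite[Conjecture 2]{Radi}. Related information is known in an arithmetic setting. If the profinite geometric iterated monodromy group of a postcritically finite map over a number field is branch, then its open subgroups have finite abelianization. This follows from work of Fari\~na-Asategui \cite{FA} and Peng \cite[Corollary 1]{Peng}, through Katz--Lang finiteness.

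Our first result proves Radi's conjecture in a strong form.

\begin{Theorem}\label{Thm: exponent}
Let $G$ be a group of finite type of depth $D$, and let $e$ be the exponent of $\cP$. For every $g\in G$ there exists $h\in\St_G(D)$ such that $g^e=[h,g]$. In particular, $K/K'$ and $\Kab$ have exponent dividing $e$. This bound is attained for all $d\geq2$ and $D\geq1$.
\end{Theorem}

The proof conjugates $g$ to $g^{1+e}$. It adapts the familiar recursive argument that an automorphism of the binary tree is conjugate to its odd powers (see \cite[Proposition 1.3.4]{Pink}). The new point is that the conjugating element can be kept inside $\St_G(D)$.

Theorem \ref{Thm: exponent} removes the torsion hypothesis from Radi's theorem. We can also remove level-transitivity. A profinite group is \textit{positively finitely generated} if, for some $s$, the $s$-tuples generating a dense subgroup have positive Haar measure.

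\begin{Theorem}\label{Thm: equivalences}
Let $G$ be an infinite group of finite type. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is topologically finitely generated,
\item $G$ is strongly complete,
\item $G$ is positively finitely generated,
\item $G$ is the closure of a group generated by a finite automaton,
\item $\Kab$ is finite and $K$ fixes no end of the tree.
\end{enumerate}
Moreover, $G$ is just-infinite if and only if it is level-transitive and satisfies these conditions.
\end{Theorem}

For $D=1$, the equivalence of (i), (iii) and (v) is the theorem of Burger and Mozes. Level-transitivity cannot be omitted from the last sentence. For instance, the iterated wreath product of $A_5$, acting diagonally on two copies of five points, is topologically finitely generated and not just-infinite.

The closure of the Hanoi towers group is just-infinite, although the group itself is not \cite[Corollary 4]{Radi}. The following corollary shows that such closures are always just-infinite.

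\begin{Corollary}\label{Cor: closures}
The closure of every finitely generated, self-similar, level-transitive regular branch group is just-infinite.
\end{Corollary}

Theorem \ref{Thm: equivalences} shows that the criterion \eqref{eq: BS} is indeed necessary. To turn it into a decision procedure, one must also know at which level to stop. The next result settles this and answers Grigorchuk's question.

\begin{Theorem}\label{Thm: decidable}
There is an algorithm that decides, given $\cP$, whether $G$ is topologically finitely generated. It uses only subgroups and subquotients of $\cP$ and their Schur multipliers.

Suppose that $G$ is level-transitive, and let $\ell$ be the number of prime factors of $|\pi_{D-1}(G)|$, counted with multiplicity. Then $G$ is topologically finitely generated if and only if \eqref{eq: BS} holds for $n=D+\ell(\ell+1)/2$.
\end{Theorem}

The explicit criterion is Theorem \ref{thm: criterion}. For fractal groups it reduces to a commutator condition in $\cP$ and the injectivity of one linear pencil (Corollary \ref{cor: fractal}).

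The computer search in \cite[Section 8.4]{Radi} found $422$ infinite groups of finite type with $(d,D)=(3,2)$, and left finite generation undecided for $40$ of them. Our criterion settles this case by hand, and none of the $40$ is finitely generated.

\begin{Corollary}\label{Cor: ternary}
Exactly two infinite groups of finite type of depth $2$ on the ternary tree are topologically finitely generated.
\end{Corollary}

\subsection*{Organization}
Section \ref{sec: prelim} fixes the notation and states the results that we quote. Theorem \ref{Thm: exponent} is proved in Section \ref{sec: exponent}. Section \ref{sec: equivalences} contains the proofs of Theorem \ref{Thm: equivalences} and Corollary \ref{Cor: closures}. In Section \ref{sec: criterion} we obtain the finite criterion and Theorem \ref{Thm: decidable}, and in Section \ref{sec: ternary} we deduce Corollary \ref{Cor: ternary}.

\section{Preliminaries}\label{sec: prelim}

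\subsection{General notation}
We put $[x,y]:=xyx^{-1}y^{-1}$. The abstract commutator subgroup of $H$ is $H'$, and its closure is $\overline{H'}$. For a profinite group $H$, we denote by $H^*$ the group of \textit{characters} of $H$, that is, of continuous homomorphisms $H\to\QQ/\ZZ$. We write $\Omega(n)$ for the number of prime factors of $n$, counted with multiplicity.

\subsection{Groups acting on rooted trees}
Let $d\geq2$ and $X=\{1,\dots,d\}$. The vertices of the $d$-regular rooted tree $T$ are the finite words in $X$, and its \textit{ends} are the infinite words. We write $\cL_n$ for the set of words of length $n$, $T^n$ for the tree truncated at level $n$, and $T_v$ for the subtree rooted at $v$. The restriction map is $\pi_n:\Aut(T)\to\Aut(T^n)$, and its kernel is $\St(n)$. For $H\leq\Aut(T)$, we put $\St_H(n):=H\cap\St(n)$, and $\st_H(v)$ is the stabilizer of $v$ in $H$.

Actions are on the left. The \textit{section} $g|_v$ is defined by $g(vw)=g(v)\,g|_v(w)$, so that $(gh)|_v=g|_{h(v)}h|_v$. The map $\varphi_v(g):=g|_v$ is a homomorphism on the stabilizer of $v$. A group is \textit{self-similar} if it contains all sections of its elements. A self-similar level-transitive group $H$ is \textit{fractal} if $\varphi_v(\st_H(v))=H$ for all $v$. An automorphism is \textit{finite-state} if it has finitely many distinct sections.

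Let $\delta_v(a)$ be the automorphism that has section $a$ at $v$ and acts trivially outside $T_v$. Then
\begin{equation}\label{eq: conj}
g\,\delta_v(a)\,g^{-1}=\delta_{g(v)}\big(g|_v\,a\,(g|_v)^{-1}\big).
\end{equation}
The \textit{geometric product} of a subgroup $L$ is $L_n:=\prod_{v\in\cL_n}\delta_v(L)$. A self-similar group is \textit{regular branch} if it has a subgroup $L$ of finite index with $L_1\leq L$.

\subsection{Groups of finite type}
For $D\geq1$ and $\cP\leq\Aut(T^D)$, the associated \textit{group of finite type} of \textit{depth} $D$ is
$$G_\cP:=\{g\in\Aut(T):\pi_D(g|_v)\in\cP\text{ for all vertices }v\}.$$
It is closed and self-similar. Replacing $\cP$ by $\pi_D(G_\cP)$ does not change $G_\cP$. The latter is the \textit{minimal pattern subgroup}, and it can be computed from $\cP$ \cite[Section 2]{BS}.

Throughout the article,
$$G=G_\cP,\qquad \cP=\pi_D(G),\qquad K=\St_G(D-1),\qquad Q=\pi_{D-1}(G).$$
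It follows from the definition that $\delta_v(K)\leq K$ for all $v$, and hence that
\begin{equation}\label{eq: Kn}
K_n=\St_G(D-1+n)\qquad(n\geq0)
\end{equation}
(see \cite[Proposition 7.5]{Gri05}). So the $K_n$ are open normal subgroups of $G$ forming a base of neighborhoods of the identity. We identify $G/K$ with $Q$ and $G/K_1$ with $\cP$. Note that $G$ is infinite if and only if $K\neq1$, if and only if $K\neq K_1$. Note also that $\Kab$ is finite if and only if $K_c\leq\overline{K'}$ for some $c$.

The next lemma is the standard double commutator argument (compare \cite[Theorem 4]{Gri00}).

\begin{Lemma}\label{lem: double}
If a closed normal subgroup $N$ of $G$ moves a vertex $v$, then $\delta_v(\overline{K'})\leq N$.
\end{Lemma}

\begin{proof}
Take $g\in N$ with $g(v)\neq v$, and $a,b\in K$. The element $[\delta_v(a),g]\in N$ is the product of $\delta_v(a)$ and an element supported on $T_{g(v)}$. Hence $\delta_v([a,b])=[[\delta_v(a),g],\delta_v(b)]\in N$.
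\end{proof}

\subsection{Quoted results}

\begin{theorem}[{\cite[Theorem 1.1]{NS}}]\label{thm: NS}
A topologically finitely generated profinite group is strongly complete.
\end{theorem}

\begin{theorem}[\cite{Peterson}]\label{thm: Peterson}
A strongly complete profinite group has finitely many open subgroups of each index.
\end{theorem}

\begin{theorem}[{\cite[Corollary 2.6]{Lub}}]\label{thm: Lub}
There is an absolute constant $\beta$ such that a finite $t$-generated group of chief length $\rho$ has at most $\rho^2k^{t+\beta}$ maximal subgroups of index $k$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{Sunic}}]\label{thm: Sunic}
A closed, self-similar, level-transitive group that contains the first geometric product of one of its level stabilizers is of finite type.
\end{theorem}

The classification of finite simple groups enters only through Theorems \ref{thm: NS} and \ref{thm: Lub}.

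\section{The abelianization of $\St_G(D-1)$}\label{sec: exponent}

In this section we prove Theorem \ref{Thm: exponent}. Let $e$ be the exponent of $\cP$.

\begin{Proposition}\label{prop: powers}
Let $\lambda$ be an integer with $\lambda\equiv1\pmod e$. For every $g\in G$ there exists $h\in K_1$ such that $hgh^{-1}=g^\lambda$.
\end{Proposition}

\begin{proof}
By compactness of $K_1$, it suffices to prove the following for each $n$: for every $g\in G$ there exists $h\in K_1$ with $\pi_n(hg)=\pi_n(g^\lambda h)$. This is trivial for $n=0$. Assume it for $n$, and let $g\in G$ and $f:=g^\lambda$.

We have $\pi_D(f)=\pi_D(g)$. So $f$ and $g$ induce the same permutation of $X$, and
\begin{equation}\label{eq: congruent}
f^i|_x\equiv g^i|_x\pmod K\qquad(x\in X,\ i\geq0).
\end{equation}
Consider a cycle of this permutation, of length $m$, with points $x_i=g^i(x)$. Put $u:=g^m|_x\in G$. As $g^m$ fixes $x$, we have $f^m|_x=u^\lambda$. The induction hypothesis, applied to $u$, gives $k\in K_1\leq K$ with $\pi_n(ku)=\pi_n(u^\lambda k)$. Define
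$$h_i:=f^i|_x\;k\;(g^i|_x)^{-1}\qquad(0\leq i\leq m).$$
Each $h_i$ lies in $K$, by \eqref{eq: congruent} and the normality of $K$. Moreover, $\pi_n(h_m)=\pi_n(u^\lambda ku^{-1})=\pi_n(h_0)$. From $g^{i+1}|_x=g|_{x_i}\,g^i|_x$ and the same identity for $f$, we get
\begin{equation}\label{eq: intertwine}
h_{i+1}\,g|_{x_i}=f|_{x_i}\,h_i\qquad(0\leq i<m).
\end{equation}

Carry out this construction on every cycle, and let $h\in\St(1)$ be given by $h|_{x_i}=h_i$ for $0\leq i<m$. Then $h\in K_1$. The automorphisms $hg$ and $fh$ agree on the first level. By \eqref{eq: intertwine}, their sections at each $x_i$ agree on $n$ levels. Thus $\pi_{n+1}(hg)=\pi_{n+1}(fh)$.
\end{proof}

\begin{Example}\label{ex: sharp}
Let $a$ be the adding machine: it acts on $X$ as a $d$-cycle, its section at the letter $d$ is $a$, and its other first-level sections are trivial. The group $\cP:=\langle\pi_D(a)\rangle$ is cyclic of order $d^D$. It is a minimal pattern subgroup, because $a\in G_\cP$. The element $a^{d^{D-1}}$ belongs to $K$ and has section $a$ at every $v\in\cL_{D-1}$. Therefore $\pi_D\circ\varphi_v:K\to\cP$ is a continuous epimorphism, and $\Kab$ has exponent at least $d^D=e$.
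\end{Example}

\begin{proof}[Proof of Theorem \ref{Thm: exponent}]
Proposition \ref{prop: powers} with $\lambda=1+e$ gives $h\in K_1=\St_G(D)$ such that $[h,g]=g^e$. If $g\in K$, this commutator belongs to $K'$. Sharpness is shown by Example \ref{ex: sharp}.
\end{proof}

\section{Finite generation, strong completeness and just-infiniteness}\label{sec: equivalences}

This section is devoted to Theorem \ref{Thm: equivalences}. We assume throughout it that $G$ is infinite.

\subsection{Necessary conditions}
For $K\leq H\leq G$ and a vertex $v$, define
$$H_{(v)}:=\varphi_v(\st_H(v)).$$
Since $\delta_v(K)\leq\st_H(v)$ and $G$ is self-similar, we have $K\leq H_{(v)}\leq G$. Moreover, $(H_{(u)})_{(v)}=H_{(uv)}$.

\begin{Proposition}\label{prop: necessary}
If $G$ has finitely many open subgroups of each index, then $\Kab$ is finite and $K$ fixes no end.
\end{Proposition}

\begin{proof}
The hypothesis passes to open subgroups and to their continuous quotients. So $A:=\Kab$ has finitely many open subgroups of index $p$, and $A/pA$ is finite, for every prime $p$. Consequently $A/eA$ is finite. By Theorem \ref{Thm: exponent}, $eA=0$.

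Suppose that $K$ fixes an end. There are only finitely many subgroups between $K$ and $G$. So this end has two prefixes $u$ and $uw$, with $w$ non-empty, such that $K_{(u)}=K_{(uw)}=:H$. The group $H$ fixes $w$, and $\varphi_w:H\to H$ is a continuous epimorphism. Taking preimages under $\varphi_w$ is an injective map on the finite set of open subgroups of $H$ of a given index, so it is a bijection. Hence $\ker\varphi_w$ lies in every open subgroup of $H$, and is trivial. But it contains $\delta_{w'}(K)\neq1$ for any $w'\neq w$ on the level of $w$. This is a contradiction.
\end{proof}

\subsection{Construction of generators}
Bondarenko and Samoilovych obtain generators from automorphisms supported along one ray, and isolate single vertices by taking commutators \cite[Theorem 3]{BS}. We follow this idea. Without transitivity the number of orbits grows exponentially with the level, so we replace the ray by a subtree meeting every orbit.

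\begin{Lemma}\label{lem: orbits}
If $K$ fixes no end, there is $m\geq1$ such that $K$ fixes no vertex of $\cL_m$. Every $K$-orbit on $\cL_{jm}$ then has at least $2^j$ elements.
\end{Lemma}

\begin{proof}
The vertices fixed by $K$ form a subtree, which is finite by K\"onig's lemma. This gives $m$. Let $u\in\cL_{(j-1)m}$ and $w\in\cL_m$. The orbit of $uw$ projects onto the orbit of $u$, with fibers of equal size. The fiber over $u$ contains the $\delta_u(K)$-orbit of $uw$, which has at least two elements. The result follows by induction on $j$.
\end{proof}

The following fact is used in \cite[Remark 1]{BS}.

\begin{Lemma}\label{lem: finite-state}
The finite-state elements of $G$ are dense in $G$.
\end{Lemma}

\begin{proof}
For each $q\in Q$, choose $p_q\in\cP$ extending $q$. Its first-level sections $p_q|_x$ lie in $Q$. Define finite-state automorphisms $a_q$ recursively: $a_q$ acts on $X$ as $p_q$ does, and $a_q|_x=a_{p_q|_x}$. Induction on $i\leq D$ shows that $a_q$ and $p_q$ agree on $i$ levels, for all $q$. Hence $\pi_D(a_q)=p_q$ and $a_q\in G$. Now take $g\in G$ and $n\geq0$. For every $v\in\cL_n$, replace the section $g|_v$ by $a_q$, where $q=\pi_{D-1}(g|_v)$. The result is a finite-state element of $gK_n$.
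\end{proof}

\begin{Proposition}\label{prop: generators}
If $\Kab$ is finite and $K$ fixes no end, then $G$ is topologically generated by finitely many finite-state elements.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem: finite-state}, it is enough to prove this for the open subgroup $K$. Take $m$ as in Lemma \ref{lem: orbits}. Choose $n$ so large that $K_n\leq\overline{K'}$ and every $K$-orbit on $\cL_n$ has at least $2d^m$ elements. Put $b:=n+m$.

\smallskip
\textit{Step 1: the generators.}
Over each $K$-orbit on $\cL_n$ lie at most $d^m$ orbits on $\cL_b$, and each of them projects onto it. We can therefore choose disjoint sets $Y,Z\subseteq\cL_b$, each meeting every $K$-orbit on $\cL_b$, such that the vertices of $Y\cup Z$ have pairwise distinct prefixes of length $n$.

Write $t\in Y\cup Z$ as $t=uw$ with $u\in\cL_n$. Choose $k\in K$ moving $w$, and put $a_t:=\delta_u(k)$. The elements $a_t$ have disjoint supports, and $a_t(t)\notin Y\cup Z$. Hence
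$$s_t:=\prod_{t'\in(Y\cup Z)\setminus\{t\}}a_{t'}\in K$$
acts trivially on $T_t$ and sends every other vertex of $Y\cup Z$ outside $Y\cup Z$.

For $j\geq1$, let $C_j:=Y^{j-1}Z\subseteq\cL_{jb}$ be the set of concatenations of $j-1$ words of $Y$ and one word of $Z$. It meets every $K$-orbit on $\cL_{jb}$. Indeed, the subgroups $\delta_u(K)$ allow us to correct the $j$ blocks of a word one after another. No element of $C:=\bigcup_jC_j$ is a prefix of another. So for $k\in K$ we may define
$$\widetilde k:=\prod_{w\in C}\delta_w(k)\in K.$$
The sections of $\widetilde k$ on level $b$ are $\widetilde k$, $k$ and $1$. Thus $\widetilde k$ is finite-state if $k$ is.

Let $F$ be a set of finite-state representatives for $K/K_{2b}$, and let $\Gamma\leq K$ be generated by the elements $k$ and $\widetilde k$ with $k\in F$. We prove by induction that $\Gamma K_{(j+1)b}=K$ for all $j\geq1$, which means that $\Gamma$ is dense. The case $j=1$ holds by the choice of $F$. Assume the equality for $j$.

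\smallskip
\textit{Step 2: isolating a vertex.}
Fix $v=t_1\cdots t_j\in C_j$, where $t_i\in Y\cup Z$, and put
$$g:=\prod_{i=1}^j\delta_{t_1\cdots t_{i-1}}(s_{t_i})\in K.$$
The factors have disjoint supports and fix $v$. By the induction hypothesis, some $\gamma\in\Gamma$ agrees with $g$ on the first $jb$ levels. In particular, $\gamma(v)=v$.

Any $w\in C\setminus\{v\}$ has a prefix $t_1\cdots t_{i-1}t$ with $i\leq j$ and $t\in(Y\cup Z)\setminus\{t_i\}$. Then $\gamma(w)$ begins with $t_1\cdots t_{i-1}s_{t_i}(t)$, whose last block is not in $Y\cup Z$. So $T_{\gamma(w)}$ is disjoint from $T_{w'}$ for all $w'\in C$. By \eqref{eq: conj}, for $k,l\in F$ the supports of $\gamma\widetilde k\gamma^{-1}$ and $\widetilde l$ can only meet inside $T_v$. Therefore
\begin{equation}\label{eq: isolate}
\delta_v\big([\gamma|_v\,k\,(\gamma|_v)^{-1},\,l]\big)=[\gamma\widetilde k\gamma^{-1},\widetilde l\,]\in\Gamma.
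\end{equation}

\smallskip
\textit{Step 3: the induction step.}
Put $\Delta:=\Gamma K_{(j+2)b}$. This group contains $\delta_v(K_{2b})$. As $k$ and $l$ range over $F$, the elements $\gamma|_v\,k\,(\gamma|_v)^{-1}$ and $l$ range over all pairs of classes in $K/K_{2b}$. So \eqref{eq: isolate} gives $\delta_v(K'K_{2b})\leq\Delta$. Since $K'K_{2b}\geq\overline{K'}\geq K_b$, we obtain $\delta_v(K_b)\leq\Delta$ for all $v\in C_j$.

By the induction hypothesis, $\Gamma$ and $K$ have the same orbits on $\cL_{jb}$, and $C_j$ meets all of them. Conjugating by $\Gamma$, we get $\delta_v(K_b)\leq\Delta$ for all $v\in\cL_{jb}$. Thus $K_{(j+1)b}\leq\Delta$, and $\Delta\geq\Gamma K_{(j+1)b}=K$.
\end{proof}

\subsection{Random generation}

\begin{Proposition}\label{prop: PFG}
If $\Kab$ is finite and $K$ fixes no end, then $G$ is positively finitely generated.
\end{Proposition}

\begin{proof}
Take $m$ as in Lemma \ref{lem: orbits} and $c$ with $K_c\leq\overline{K'}$. Let $N$ be the normal core of an open subgroup of index $k\geq2$, so that $[G:N]\leq k!<2^{k^2}$. Put $j:=\lceil2\log_2k\rceil+1$.

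Suppose that $N$ fixes a vertex of $\cL_{jm}$. Then it fixes the whole $G$-orbit $O$ of that vertex. The vertices of $O$ have at least $2^{j-1}\geq k^2$ distinct prefixes $u\in\cL_{(j-1)m}$. Each $\delta_u(K)$ acts non-trivially on $O\cap T_u$ and trivially on the rest of $O$. So $G/N$ induces on $O$ a group of order at least $2^{k^2}$, which is impossible.

Thus $N$ moves every vertex of $\cL_{jm}$, and Lemma \ref{lem: double} gives $K_{jm+c}\leq N$. So all open subgroups of index $k$ contain $\St_G(n)$, where $n=jm+c+D-1$. The chief length of $\pi_n(G)$ is at most $\log_2|\pi_n(G)|\leq d^n\log_2(d!)\leq k^\alpha$, for a constant $\alpha$ independent of $k$.

By Proposition \ref{prop: generators}, $G$ has a finite number $t$ of topological generators. By Theorem \ref{thm: Lub}, it has at most $k^{2\alpha+t+\beta}$ maximal open subgroups of index $k$. The probability that $s$ random elements lie in a common maximal open subgroup is therefore at most $\sum_{k\geq2}k^{2\alpha+t+\beta-s}$. This is less than $1$ for large $s$.
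\end{proof}

\subsection{Proof of Theorem \ref{Thm: equivalences} and its corollary}

\begin{proof}[Proof of Theorem \ref{Thm: equivalences}]
The implication (i)$\Rightarrow$(ii) is Theorem \ref{thm: NS}. The implication (ii)$\Rightarrow$(v) follows from Theorem \ref{thm: Peterson} and Proposition \ref{prop: necessary}.

Assume (v). Proposition \ref{prop: PFG} gives (iii). The generators from Proposition \ref{prop: generators}, together with all their sections, are the states of a finite automaton. They lie in $G$ by self-similarity, so (iv) holds. Each of (iii) and (iv) implies (i).

Suppose now that $G$ is level-transitive and $K_c\leq\overline{K'}$. A non-trivial closed normal subgroup $N$ moves a vertex of some level $n$, and hence moves all the vertices of that level. By Lemma \ref{lem: double}, $N\geq K_{n+c}$. So $G$ is just-infinite.

Conversely, let $G$ be just-infinite. If $O\subsetneq\cL_n$ were an orbit, then $\prod_{v\in O}\delta_v(K)$ would be a non-trivial closed normal subgroup of infinite index. So $G$ is level-transitive. The normal subgroup $K$ then has at most $[G:K]$ orbits on each level, all of the same size, so it fixes no end. Finally, $K$ is not abelian, because an element of $K$ moving a vertex $v$ does not centralize $\delta_v(K)$. Hence $\overline{K'}$ is open, and (v) holds.
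\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: closures}]
Let $B$ be such a group, and let $L$ be a subgroup of finite index with $L_1\leq L$. Then $\overline L$ is open in $\overline B$, so it contains a level stabilizer of $\overline B$. Moreover, $(\overline L)_1\leq\overline B$. By Theorem \ref{thm: Sunic}, $\overline B$ is of finite type. It is level-transitive and topologically finitely generated, so Theorem \ref{Thm: equivalences} applies.
\end{proof}

\section{A finite criterion}\label{sec: criterion}

We now express condition (v) of Theorem \ref{Thm: equivalences} in terms of $\cP$. All cohomology groups have coefficients in $\QQ/\ZZ$, with trivial action.

\subsection{The finite data}\label{subsec: data}
Let $\cS$ be the finite set of subgroups $H$ with $K\leq H\leq G$. We make $\cS$ a directed graph, with an edge $H\to H_{(x)}$ for each $x\in X$. This graph is read off from $\cP$: the group $H_{(x)}/K\leq Q$ consists of the sections at $x$ of the patterns in $H/K_1$ that fix $x$. The path that starts at $K$ and is labeled by $v$ ends at $K_{(v)}$.

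Let $\cR\subseteq\cS$ be the set of endpoints of arbitrarily long paths starting at $K$. If $H\in\cR$, then $H_{(x)}\in\cR$ for all $x$. Let $r\geq0$ be the least integer such that $K_{(v)}\in\cR$ whenever $|v|\geq r$. A path of length at least $\#\cS$ contains a cycle, so $r\leq\#\cS$.

For $H\in\cR$, choose a set $X_H$ of representatives of the $H$-orbits on $X$, and consider the finite abelian groups
$$M(H):=\mathrm H^2(H/K),\qquad M_1(H):=\mathrm H^2(H/K_1).$$
They are related by two homomorphisms
$$\iota_H:M(H)\longrightarrow M_1(H),\qquad \tau_H:\bigoplus_{x\in X_H}M(H_{(x)})\longrightarrow M_1(H).$$
The first is inflation. On the summand indexed by $x$, the second is the pullback along $\varphi_x:\st_H(x)/K_1\to H_{(x)}/K$, followed by corestriction to $H/K_1$. Define
$$\cZ_0(H):=0,\qquad \cZ_{n+1}(H):=\iota_H^{-1}\Big(\tau_H\Big(\bigoplus_{x\in X_H}\cZ_n(H_{(x)})\Big)\Big).$$
These subgroups of $M(H)$ increase with $n$. As soon as one step changes none of them, they are all stationary. Let $\cZ(H)$ be the final value.

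Finally, put
$$n_0:=D+r+\sum_H\Omega(|M(H)|),$$
where the sum contains one $H$ from each class of elements of $\cR$ under conjugation in $G$.

\begin{theorem}\label{thm: criterion}
For every group of finite type, the following are equivalent:
\begin{enumerate}
\item $\Kab$ is finite,
\item $K\leq\overline{H'}$ for every $H\in\cR$,
\item the inclusion \eqref{eq: BS} holds for some $n\geq D$,
\item the inclusion \eqref{eq: BS} holds for all $n\geq n_0$,
\item for every $H\in\cR$, we have $K/K_1\leq(H/K_1)'$, and $\tau_H$ is injective on $\bigoplus_{x\in X_H}\cZ(H_{(x)})$.
\end{enumerate}
\end{theorem}

\subsection{Characters and transgression}
Define the \textit{height} of $\chi\in K^*$ as the least $n\geq0$ with $\chi(K_n)=0$. Suppose that $\chi$ has height $n\geq1$. Since $K_{j+1}=\prod_x\delta_x(K_j)$, the characters $\chi\circ\delta_x$ have height at most $n-1$, with equality for some $x\in X$. Also, by \eqref{eq: conj}, if $\chi$ is invariant under conjugation by $H\in\cS$, then $\chi\circ\delta_v$ is invariant under $H_{(v)}$.

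For an open normal subgroup $L$ of a profinite group $H$, we have the exact sequence \cite[Proposition 1.6.7]{NSW}
\begin{equation}\label{eq: five}
H^*\xrightarrow{\ \mathrm{res}\ }(L^*)^H\xrightarrow{\ \tg\ }\mathrm H^2(H/L)\xrightarrow{\ \mathrm{inf}\ }\mathrm H^2(H).
\end{equation}
In particular, the transgression $\tg$ is injective if and only if $L\leq\overline{H'}$. Up to a fixed sign, $\tg$ is the cup product with the class of the extension $H/\overline{L'}$ of $H/L$ \cite[Theorem 2.4.4]{NSW}. So it is natural for homomorphisms of pairs $(H,L)$. By the projection formula \cite[Proposition 1.5.3]{NSW}, it also commutes with corestriction from a subgroup containing $L$.

For $H\in\cR$, we write $\tg_H$ and $\tg^1_H$ for the transgressions of the pairs $(H,K)$ and $(H,K_1)$.

\begin{Lemma}\label{lem: transgression}
Let $H\in\cR$.
\begin{enumerate}[(a)]
\item The map $\theta\mapsto(\theta\circ\delta_x)_{x\in X_H}$ is an isomorphism from $(K_1^*)^H$ onto $\bigoplus_{x\in X_H}(K^*)^{H_{(x)}}$, and
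$$\tg^1_H(\theta)=\tau_H\big((\tg_{H_{(x)}}(\theta\circ\delta_x))_{x\in X_H}\big).$$
\item $\iota_H(\tg_H(\chi))=\tg^1_H(\chi|_{K_1})$ for all $\chi\in(K^*)^H$.
\item $\cZ(H)=\im\tg_H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), an $H$-invariant character of $K_1=\prod_{y\in X}\delta_y(K)$ is determined by its restrictions to the factors indexed by $X_H$. So the map is injective. Given $\psi_x\in(K^*)^{H_{(x)}}$, the character $\psi_x\circ\varphi_x$ of $K_1$ is invariant under $\st_H(x)$. Its corestriction to $H$ is the sum of its conjugates under a transversal of $\st_H(x)$. Each conjugate is supported on one factor, and these factors are indexed by the orbit of $x$. Hence
$$\theta:=\sum_{x\in X_H}\cor_{\st_H(x)}^H(\psi_x\circ\varphi_x)$$
is $H$-invariant and satisfies $\theta\circ\delta_x=\psi_x$. This proves surjectivity. To obtain the formula, apply $\tg^1_H$ to this expression. Then use compatibility with corestriction, and naturality for $\varphi_x:(\st_H(x),K_1)\to(H_{(x)},K)$.

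Part (b) is naturality for the identity map $(H,K_1)\to(H,K)$.

For (c), we use two inductions on $n$, each simultaneously for all $H\in\cR$. First, $\cZ_n(H)\leq\im\tg_H$. Indeed, if $z\in\cZ_{n+1}(H)$, then $\iota_H(z)\in\im\tg^1_H$ by (a) and the induction hypothesis. So $z$ inflates to zero in $\mathrm H^2(H)$, and $z\in\im\tg_H$ by \eqref{eq: five}. Second, if $\chi\in(K^*)^H$ has height at most $n$, then $\tg_H(\chi)\in\cZ_n(H)$. This is clear for $n=0$. The induction step follows from (a) and (b), because composing with $\delta_x$ lowers positive heights.
\end{proof}

\subsection{Proof of Theorem \ref{thm: criterion}}

$(1)\Rightarrow(2)$. We use a transfer, as in \cite[Proposition 7]{BS}. Suppose $K_c\leq\overline{K'}$, and write $H\in\cR$ as $K_{(v)}$ with $|v|\geq c$. For each $w$ in the $K$-orbit of $v$, choose $g_w\in K$ with $g_w(v)=w$, taking $g_v=1$. Given $\chi\in H^*$, the formula
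$$\widetilde\chi(g):=\sum_w\chi\big((g_{g(w)}^{-1}\,g\,g_w)|_v\big)$$
defines a character of $K$. For $g=\delta_v(k)$ with $k\in K$, the terms with $w\neq v$ vanish, so $\widetilde\chi(g)=\chi(k)$. On the other hand, $g\in K_c\leq\overline{K'}$. Thus every character of $H$ vanishes on $K$, which means that $K\leq\overline{H'}$.

\smallskip
$(2)\Rightarrow(4)$. By \eqref{eq: five}, the group $(K^*)^H$ embeds in $M(H)$ for each $H\in\cR$. Its elements of height at most $i$ form a subgroup, which increases with $i$. So at most $\Omega(|M(H)|)$ distinct positive heights occur in $(K^*)^H$. The same heights occur for conjugate subgroups $H$, because each $K_i$ is normal in $G$. In total, at most $n_0-D-r$ positive heights occur in $\bigcup_{H\in\cR}(K^*)^H$.

Let $\chi\in K^*$ have height $h>r$. For each $j$ with $r\leq j<h$, there is $v\in\cL_j$ such that $\chi\circ\delta_v$ has height $h-j$. This character is invariant under $K_{(v)}\in\cR$. So all the heights $1,\dots,h-r$ occur, and $h\leq n_0-D$. We conclude that every character of $K$ vanishes on $K_{n_0-D}=\St_G(n_0-1)$. Hence $\St_G(n_0-1)\leq\overline{K'}$, which gives (4).

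\smallskip
$(4)\Rightarrow(3)$. This is trivial.

\smallskip
$(3)\Rightarrow(1)$. By \eqref{eq: Kn}, the hypothesis says that $K_j\leq K'K_{j+1}$ for $j=n-D$. Applying the maps $\delta_x$ gives the same inclusion for $j+1$, and so for all larger indices. Therefore $K_j\leq\bigcap_iK'K_i=\overline{K'}$.

\smallskip
$(2)\Rightarrow(5)$. Let $H\in\cR$. The inclusion $K/K_1\leq(H/K_1)'$ is immediate. Since $K_1\leq\overline{H'}$, the map $\tg^1_H$ is injective. By Lemma \ref{lem: transgression}(a) and (c), it is the composite of a surjection onto $\bigoplus_x\cZ(H_{(x)})$ with $\tau_H$. So $\tau_H$ is injective on this group.

\smallskip
$(5)\Rightarrow(2)$. Suppose that (2) fails. Among all $H\in\cR$ and all non-zero $\chi\in\ker\tg_H$, choose a pair with $\chi$ of least height. By Lemma \ref{lem: transgression}, the tuple $(\tg_{H_{(x)}}(\chi\circ\delta_x))_{x\in X_H}$ lies in $\bigoplus_x\cZ(H_{(x)})$ and is killed by $\tau_H$. So it is zero. By minimality, $\chi\circ\delta_x=0$ for all $x\in X_H$, and hence $\chi(K_1)=0$. By \eqref{eq: five}, $\chi$ extends to a character of $H$. This is a character of $H/K_1$ that does not vanish on $K/K_1$, contradicting $K/K_1\leq(H/K_1)'$. \qed

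\subsection{Level-transitive groups and decidability}
Since $K$ is normal in $G$, we have
\begin{equation}\label{eq: conjugate sections}
K_{(g(v))}=g|_v\,K_{(v)}\,(g|_v)^{-1}\qquad(g\in G).
\end{equation}

\begin{Lemma}\label{lem: transitive}
Let $G$ be level-transitive and $\ell:=\Omega(|Q|)$. Then $r\leq\ell$, the elements of $\cR$ are conjugate in $G$, and $n_0\leq D+\ell(\ell+1)/2$.
\end{Lemma}

\begin{proof}
By \eqref{eq: conjugate sections}, the groups $K_{(v)}$ with $v\in\cL_n$ are conjugate. Let $i_n$ be their common order modulo $K$. From $K\leq K_{(x)}$ we get $K_{(v)}\leq K_{(xv)}$. So $i_n$ divides $i_{n+1}$, which divides $|Q|$. Hence $i_n=i_{n+1}$ for some $n\leq\ell$.

For this $n$, we have $K_{(xv)}=K_{(v)}$ for all $x\in X$ and $v\in\cL_n$. Following edges of the graph, the same equality holds for all longer words $v$. Therefore $K_{(uv)}=K_{(v)}$ for every word $u$ and every $v\in\cL_n$. So $\cR=\{K_{(v)}:v\in\cL_n\}$ and $r\leq n$.

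By Green's bound \cite{Green}, the Schur multiplier of a group of order $p^a$ has order dividing $p^{a(a-1)/2}$. The $p$-part of $M(H)$ embeds in the multiplier of a Sylow $p$-subgroup of $H/K$. Thus $\Omega(|M(H)|)\leq\ell(\ell-1)/2$, and the bound on $n_0$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: decidable}]
If $K/K_1=\St_\cP(D-1)$ is trivial, then $G$ is finite. Otherwise we test condition (v) of Theorem \ref{Thm: equivalences}. The group $K$ fixes an end if and only if the finite graph $\cS$ has an infinite path starting at $K$ that only uses edges $H\to H_{(x)}$ for which $H$ fixes $x$. This is decidable. The finiteness of $\Kab$ is decided by condition (5) of Theorem \ref{thm: criterion}, whose ingredients are computed from $\cP$ in Section \ref{subsec: data}.

If $G$ is level-transitive, then $K$ fixes no end. The last assertion follows from Theorem \ref{Thm: equivalences}, conditions (3) and (4) of Theorem \ref{thm: criterion}, and Lemma \ref{lem: transitive}.
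\end{proof}

For fractal groups the criterion needs no iteration.

\begin{corollary}\label{cor: fractal}
Let $G$ be a fractal group of finite type. Then $\cR$ consists of a single group $H$, which is transitive on $X$. The group $G$ is topologically finitely generated if and only if $K/K_1\leq(H/K_1)'$ and the map
$$\iota_H-t\,\tau_H:M(H)[t]\longrightarrow M_1(H)[t]$$
on polynomials in a variable $t$ is injective.
\end{corollary}

\begin{proof}
Each $K_{(v)}$ is normalized by $G_{(v)}=G$, so $\cR=\{H\}$ by Lemma \ref{lem: transitive}. If $H$ were intransitive on $X$, the number of $K$-orbits would at least double at each level beyond $r$. But this number is at most $|Q|$. So $\tau_H$ is a map $M(H)\to M_1(H)$.

An element $z$ lies in $\cZ_n(H)$ if and only if there are $z_1,\dots,z_n=z$ with $\iota_Hz_1=0$ and $\iota_Hz_{i+1}=\tau_Hz_i$ for $i<n$. Hence the non-zero elements of $\cZ(H)\cap\ker\tau_H$ are exactly the leading coefficients of the non-zero polynomials killed by $\iota_H-t\tau_H$. Now apply Theorems \ref{Thm: equivalences} and \ref{thm: criterion}.
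\end{proof}

\section{The case $(d,D)=(3,2)$}\label{sec: ternary}

Write the elements of $\Aut(T^2)=\Sym(3)\wr\Sym(3)$ in terms of their three sections $s_1,s_2,s_3$ and their action $\sigma$ on $X$. Let $\varepsilon:=\sgn(s_1)\sgn(s_2)\sgn(s_3)$. This is a homomorphism $\Aut(T^2)\to\{\pm1\}$. Corollary \ref{Cor: ternary} is contained in the following statement.

\begin{Proposition}
Let $(d,D)=(3,2)$. The group $G$ is infinite and topologically finitely generated if and only if $\cP$ is one of the two subgroups
$$\cP_+:=\{\varepsilon=1\},\qquad\cP_-:=\{\varepsilon=\sgn(\sigma)\}.$$
\end{Proposition}

\begin{proof}
Put $S:=K/K_1\leq\Sym(3)^3$. Its projection to the coordinate $x$ is $S_x:=K_{(x)}/K$. Suppose that $G$ is infinite and topologically finitely generated. If $Q$ fixed a letter $x$, then $G$ would fix the end $xxx\cdots$, contradicting Theorem \ref{Thm: equivalences}. So $Q$ is transitive. By \eqref{eq: conjugate sections}, the three groups $S_x$ are conjugate, and they are non-trivial because $S\neq1$. There are three cases.

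\smallskip
\textit{Case 1: $|S_x|=2$.} Let $f(x)$ be the letter fixed by $S_x$. The group $G_{(x)}/K$ normalizes $S_x$, so it fixes $f(x)$. In other words, if $g\in G$ fixes $x$, then $g|_x$ fixes $f(x)$. Iterating, $K$ fixes the end $x\,f(x)\,f(f(x))\cdots$. This contradicts Theorem \ref{Thm: equivalences}.

\smallskip
\textit{Case 2: $S_x=A_3$.} Let $H$ be the preimage of $A_3$ in $G$, so that $K_{(x)}=H$ for all $x$. Since $\st_H(x)=K$, we also have $H_{(x)}=H$. Thus $\cR=\{H\}$. The group $H/K_1$ is a $3$-group in which $S$ has index $3$. By Theorem \ref{thm: criterion}, $S\leq(H/K_1)'$. So $H/K_1$ has cyclic abelianization, and it is cyclic. This forces $S=1$, a contradiction.

\smallskip
\textit{Case 3: $S_x=\Sym(3)$.} Here $\cR=\{G\}$, and $K$ fixes no vertex of $\cL_2$. The Schur multiplier of $\Sym(3)$ is trivial. So in this case Theorems \ref{Thm: equivalences} and \ref{thm: criterion} say that finite generation is equivalent to $S\leq\cP'$.

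This inclusion gives $S\leq\ker\varepsilon$. The image of $S$ in $\{\pm1\}^3$ is non-trivial and invariant under permutations of the coordinates. So it is the whole subgroup $V\simeq C_2\times C_2$ of triples with product $1$. Taking squares shows that $S\cap A_3^3$ projects onto each factor. The three factors of $A_3^3$ are pairwise non-isomorphic $V$-modules, so $A_3^3\leq S$. Hence $S$ is the kernel of $(\varepsilon,\sigma):\Aut(T^2)\to\{\pm1\}\times\Sym(3)$. It follows that $\cP/S$ is the graph of a homomorphism $\Sym(3)\to\{\pm1\}$. This leaves $\cP=\cP_+$ or $\cP=\cP_-$.

\smallskip
Conversely, both groups project onto $\Sym(3)$, so every pattern can be extended and they are minimal pattern subgroups. Both fall under Case 3, with the group $S$ just described. We have $[A_3^3,S]=A_3^3$, and $[S,\cP]$ maps onto $V$ because a $3$-cycle acts on $V$ without non-trivial fixed points. Therefore $S\leq\cP'$, and $G$ is topologically finitely generated.
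\end{proof}

The closure of the Hanoi towers group has depth $2$ \cite[Section 5.5]{Radi}, and its standard generators have $\varepsilon=-1$. So it is $G_{\cP_-}$.

\end{document}
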